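\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{algorithm,algpseudocode,float}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Lf}{\mathbb{L}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\mon}{\operatorname{mon}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bzero}{\mathbf{0}}
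\newcommand{\balpha}{\bm{\alpha}}
\newcommand{\bmu}{\bm{\mu}}

\title{Sparse Shift Equivalence Testing by a Single Linear System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f,g\in\Q[x_1,\ldots,x_n]$ have $s$ and $t$ terms, total degree at most $d$,
and coefficients of bit-size at most $\tau$. Bl\"aser, Dutta, Dutta, and Jindal
recently proved that one can find $\ba\in\Q^n$ with $f(\bx+\ba)=g(\bx)$, or
report that there is none, in deterministic time $\poly(n,s,t,\tau,\log d)$.
We give a short, self-contained proof of their theorem. We show that the set of
all shifts is a coordinate projection of the solution set of one explicit linear
system with at most $s^2t+n+1$ unknowns. The algorithm writes this system down
and runs Gaussian elimination. Rationality of the shift, the bound on its size,
and the bit complexity then need no separate arguments. The arithmetic version
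works in characteristic zero and in characteristic larger than $d$.
\end{abstract}

\section{Introduction}

In Shift Equivalence Testing (SET), the input is a pair of polynomials
$f,g\in\Q[x_1,\ldots,x_n]$, and the goal is to find a \emph{shift}, that is, a
vector $\ba\in\Q^n$ satisfying the polynomial identity
\[
  f(\bx+\ba)=g(\bx),
\]
or to report that no shift exists.

The difficulty depends on how the input is encoded. Grigoriev~\cite{Gri97}
solved the problem in polynomial time for dense polynomials. Dvir, Oliveira, and
Shpilka~\cite{DOS14} treated arithmetic circuits by a reduction to polynomial
identity testing (PIT). Their algorithm descends through the homogeneous
components, and its cost is polynomial in the degree.

This paper concerns the \emph{explicit sparse representation}, which lists the
nonzero terms of a polynomial with their exponents in binary. In this model the
degree $d$ can be exponential in the input length, and so can the number of terms
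of $f(\bx+\ba)$. Bl\"aser, Dutta, Dutta, and Jindal~\cite{BDDJ26} showed that SET
is nevertheless solvable in deterministic polynomial time.

Their proof has three parts. First, a structural lemma bounds the truncated
expansions of shifted monomials. Second, a sparse version of the descent
of~\cite{DOS14} computes the higher-order terms at each stage by dynamic
programming, enforces caps on sparsity and height, and verifies the final
candidate. Third, the caps are justified by a separate theorem on small rational
shifts, proved with the Nullstellensatz, Galois averaging, and the logarithm of a
unipotent operator.

We replace the second and third parts by one linear system, and we prove the
needed form of the first part by counting terms of univariate polynomials. The
whole proof is in Sections~\ref{sec:structure} and~\ref{sec:algorithm}. The only
result it quotes is that Gaussian elimination runs in polynomial time.

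\subsection{Our results}

For a field $\K$ containing the coefficients of $f$ and $g$, let $S_{f,g}(\K)$ be
the set of $\ba\in\K^n$ with $f(\bx+\ba)=g(\bx)$. We reprove the following
theorem in full.

\begin{theorem}[Main theorem, {\cite[Theorem 1.2]{BDDJ26}}]\label{thm:main}
Let $\K$ have characteristic zero or larger than $d$. Given explicit sparse
representations of $f,g\in\K[x_1,\ldots,x_n]$ with $s$ and $t$ terms and degree
at most $d$, a deterministic algorithm outputs an element of $S_{f,g}(\K)$, or
reports that this set is empty, after $\poly(n,s,t,\log d)$ arithmetic
operations.

For $\K=\Q$ and coefficients of height at most $\tau$, both the number of bit
operations and the height of the output are $\poly(n,s,t,\tau,\log d)$.
\end{theorem}

It follows from a description of all the shifts, which is the new statement of
this paper. Here $\be_1,\ldots,\be_n$ are the unit vectors and
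$|\bv|=v_1+\cdots+v_n$.

\begin{theorem}[Linearization]\label{thm:linear}
Let $f,g$ be nonzero and as in Theorem~\ref{thm:main}. From their exponent
vectors one can compute, in time $\poly(n,s,t,\log d)$, a set $V\subseteq\N^n$
with the following properties. It contains $\bzero,\be_1,\ldots,\be_n$, it has at
most $s^2t+n+1$ elements, and $|\bv|\le st$ for all $\bv\in V$. Moreover, consider
the linear system in the unknowns $\by=(y_\bv)_{\bv\in V}$ given by
\begin{equation}\label{eq:system}
  y_\bzero=1,\qquad
  \sum_{\bv\in V}y_\bv\Bigl((\lambda+1)^{|\bv|}\,\partial^\bv f
        -\lambda^{|\bv|}\,\partial^\bv g\Bigr)=0,
\end{equation}
where the second condition is an identity in $\bx$ and a new variable $\lambda$.
Then for every field $\Lf\supseteq\K$,
\[
  S_{f,g}(\Lf)=\bigl\{(y_{\be_1},\ldots,y_{\be_n}) :
      \by\in\Lf^V\text{ satisfies }\eqref{eq:system}\bigr\}.
\]
\end{theorem}

Two further results of~\cite{BDDJ26} come with it.

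\begin{corollary}[{\cite[Theorem 1.5 and Corollary 1.6]{BDDJ26}}]\label{cor:more}
Let $f,g\in\Q[\bx]$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item If there is a shift over some extension of $\Q$, then there is a rational
  shift of height $\poly(n,s,t,\tau,\log d)$.
\item Given $\ba,\bb\in\Q^n$ of height at most $\tau$, the identity
  $f(\bx+\ba)=g(\bx+\bb)$ can be tested within the bounds of
  Theorem~\ref{thm:main}.
\end{enumerate}
\end{corollary}

\subsection{Proof Overview}

\paragraph{Linearizing the Taylor expansion.}
Taylor's formula writes $f(\bx+\ba)=g(\bx)$ as
$\sum_\bv(\ba^\bv/\bv!)\,\partial^\bv f=g$. Replacing each $\ba^\bv/\bv!$ by an
independent unknown $y_\bv$ gives a linear system, but one with spurious
solutions. We therefore linearize a different form of the same identity:
\[
  f(\bx+(\lambda+1)\ba)=g(\bx+\lambda\ba).
\]
The result is \eqref{eq:system}. With
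$Y(\lambda)=\sum_\bv y_\bv\lambda^{|\bv|}\partial^\bv$, it reads
$Y(\lambda+1)f=Y(\lambda)g$. Because these operators commute, the equation forces
the group law $Y(\lambda+\kappa)f=Y(\lambda)Y(\kappa)f$. A one-parameter group is
determined by its generator, and the generator here is the directional derivative
$\sum_i y_{\be_i}\partial_{x_i}$. So $Y(\lambda)$ acts on $f$ as a translation,
whether or not the higher unknowns $y_\bv$ have their intended values.

For example, take $f=x^2$, $g=x^2+2x+c$, and $V=\{0,1,2\}$. The identity in
\eqref{eq:system} becomes
\[
  2(y_1-1)\,x+(2y_2-c)+(4y_2-2y_1)\,\lambda=0 .
\]
At $\lambda=0$ it is solvable for every $c$. The coefficient of $\lambda$ supplies
the missing condition $c=1$.

\paragraph{Choosing few unknowns.}
The argument above works for any set $V$, and uses no sparsity. To avoid losing a
shift $\ba$, however, $V$ should contain every $\bv$ with
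$\ba^\bv\partial^\bv f\ne0$. Let $A$ and $B$ be the sets of exponent vectors of
$f$ and $g$, and let $A^*$ be obtained by pushing the points of $A$ down along
each coordinate in turn. We show that all such $\bv$ lie in $A-B+A^*$. This set
has at most $s^2t$ elements and does not depend on $\ba$.

\subsection{Related work}

\paragraph{The proof of \cite{BDDJ26}.}
We take two ideas from that paper. The proof of its Lemma~3.2 places the
exponents of each shifted monomial in a set $B-T$, where $T$ is a cone-closed
interpolation basis for $A$. Our Lemma~\ref{lem:structural} is this containment
with $A^*$ in the role of $T$. It has a different proof, and we need no truncated
version. The algorithm of~\cite{BDDJ26} uses only the size of the containing set,
whereas ours computes the set. The second idea, from the appendix
of~\cite{BDDJ26}, is to replace the translation by an unknown
constant-coefficient operator $Y$ with $Yf=g$. There it serves to bound the height
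of a shift, through $\log Y$ and a second linear system.

\paragraph{Linearization for SET.}
Dvir, Oliveira, and Shpilka~\cite{DOS14}, and later Chen, Du, and
Fang~\cite{CDF22}, reduce SET to a sequence of linear systems, each built from a
solution of the previous ones. The coefficients of \eqref{eq:system} are read
directly off the input, so heights cannot compound from stage to stage. We are not
aware of an earlier use of this system.

\paragraph{Low monomials of shifted sparse polynomials.}
Lemma~\ref{lem:hajos} is due to Haj\'os~\cite{Haj53}. Multivariate statements of
the same kind appear in work on PIT by Gurjar, Korwar, Saxena, and
Thierauf~\cite{GKST15} and by Forbes~\cite{For15}. Lemma~\ref{lem:low} is
essentially the rank lemma behind the cone-closed bases of Agrawal, Forbes, Ghosh,
and Saxena~\cite{AFGS17,FGS18}, and we include a direct proof. The operation
$A\mapsto A^*$ is the classical downshift of extremal set theory. It is known to
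produce the lexicographic standard monomials of the point set $A$ (see
M\'esz\'aros~\cite{Mes19}), although we do not use this.

\section{Preliminaries}

\paragraph{Notation.}
Throughout, $d\ge1$, the field $\K$ has characteristic zero or larger than $d$, and
all polynomials have degree at most $d$ in $\bx$.
\begin{enumerate}
\item \textbf{Multi-indices.} For $\bv\in\N^n$ we put $\bv!=\prod_i v_i!$,
  $\ba^\bv=\prod_i a_i^{v_i}$ (with $0^0=1$), and
  $\partial^\bv=\prod_i\partial_{x_i}^{v_i}$. The relation $\bv\preceq\bw$ is the
  coordinatewise order. Sums and differences of sets of vectors are taken
  elementwise in $\Z^n$.
\item \textbf{Polynomials.} The coefficient of $\bx^{\balpha}$ in $h$ is
  $h_{\balpha}$, and $\mon(h)=\{\balpha:h_{\balpha}\ne0\}$. For the input
  polynomials we write $A=\mon(f)$ and $B=\mon(g)$, so $|A|=s$ and $|B|=t$.
\item \textbf{Height.} A rational number has height at most $\tau$ if it is a
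  quotient of integers of absolute value at most $2^\tau$. For a vector we take
  the maximum over its entries.
\end{enumerate}

With $D_\ba=\sum_i a_i\partial_{x_i}$, Taylor's formula reads
\begin{equation}\label{eq:taylor}
  h(\bx+\lambda\ba)
  =\sum_{|\bv|\le d}\lambda^{|\bv|}\,\frac{\ba^\bv}{\bv!}\,\partial^\bv h
  =\sum_{j=0}^{d}\frac{\lambda^j}{j!}\,D_\ba^jh .
\end{equation}

\begin{fact}[Edmonds~\cite{Edm67}; see {\cite[Section 3.3]{Sch86}}]\label{fact:gauss}
Gaussian elimination finds a solution of a system of $M$ linear equations in $N$
unknowns, or reports that there is none, with $\poly(M,N)$ field operations. Over
$\Q$, with entries of height at most $H$, it takes $\poly(M,N,H)$ bit operations.
In particular, the solution it returns has height $\poly(M,N,H)$.
\end{fact}

\section{Structural Sparsity Bounds}\label{sec:structure}

The goal of this section is to locate, without knowing the shift $\ba$, the
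nonzero terms in the Taylor expansion of $f(\bx+\ba)$.

\subsection{Compression}

Let $X\subseteq\Z^n$ be finite. Define $C_i(X)$ as follows. On each line parallel
to $\be_i$ that contains exactly $m\ge1$ points of $X$, replace these points by the
points of the line whose $i$th coordinates are $0,1,\ldots,m-1$. The
\emph{compression} of $X$ is
\[
  X^*=C_n(\cdots C_2(C_1(X))\cdots).
\]
Each $C_i$ preserves cardinalities and inclusions. Also
$C_i(X+\bw)=C_i(X)+\bw-w_i\be_i$, so the $n$ steps together erase any translation.
Hence
\begin{equation}\label{eq:compression}
  |X^*|=|X|,\qquad\text{and}\qquad
  X\subseteq A+\bw\ \text{ implies }\ X^*\subseteq A^*.
\end{equation}

\begin{lemma}[Haj\'os]\label{lem:hajos}
A nonzero univariate polynomial $p$ that vanishes to order exactly $k\ge0$ at a
nonzero point has more than $k$ terms.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being clear. Let $k\ge1$. After dividing by
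a power of the variable we may assume $p(0)\ne0$. Since $1,\ldots,d$ are nonzero in
$\K$, the derivative $p'$ has exactly one term fewer than $p$ and vanishes to order
exactly $k-1$ at the same point.
\end{proof}

\begin{lemma}\label{lem:low}
Let $\ba\in\K^n$, and let $h\ne0$ involve only variables $x_i$ with $a_i\ne0$. Then
some exponent vector of $h(\bx+\ba)$ lies in $\mon(h)^*$.
\end{lemma}

\begin{proof}
Let $\sigma_i$ be the substitution $x_i\mapsto x_i+a_i$. For a nonzero polynomial,
let $L_i$ keep only its terms of lowest degree in $x_i$. Put $h_0=h$ and
$h_i=L_i\sigma_ih_{i-1}$. We claim that
\begin{equation}\label{eq:step}
  \mon(h_i)\subseteq C_i(\mon(h_{i-1})).
\end{equation}
Write $h_{i-1}=\sum_q q\cdot p_q(x_i)$, where $q$ runs over distinct monomials in
the other variables and each $p_q$ is nonzero. The terms of $q\cdot p_q$ correspond
to the points of $\mon(h_{i-1})$ on one line parallel to $\be_i$. Every monomial of
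$h_i$ has the form $q\,x_i^k$, where $x_i^k$ is the lowest monomial of
$p_q(x_i+a_i)$. Thus $p_q$ vanishes to order exactly $k$ at $a_i$. If $a_i\ne0$,
then $p_q$ has more than $k$ terms by Lemma~\ref{lem:hajos}. If $a_i=0$, then $p_q$
is constant and $k=0$, so the same holds. This proves \eqref{eq:step}.

Iterating \eqref{eq:step} gives $\mon(h_n)\subseteq\mon(h)^*$. Since $L_i$ commutes
with $\sigma_j$ for $j\ne i$, we have $h_n=L_n\cdots L_1\bigl(h(\bx+\ba)\bigr)$,
which is a nonzero term of $h(\bx+\ba)$.
\end{proof}

\subsection{Structural lemma}

\begin{lemma}\label{lem:structural}
Let $\ba\in S_{f,g}(\K)$ and $\balpha\in A$. If $\bv\in\N^n$ satisfies
$\bv\preceq\balpha$ and $\ba^\bv\ne0$, then
\[
  \balpha-\bv\in B-A^*
  \qquad\text{and}\qquad
  |\bv|<\prod_{i=1}^n(v_i+1)\le st .
\]
\end{lemma}

\begin{proof}
Put $\bmu=\balpha-\bv$. Let $\rho$ be the substitution that sets $x_i=0$ for every
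$i$ with $a_i=0$, and let $h=\rho(\partial^{\bmu}f)$. The monomial $\bx^\bv$ has
coefficient $f_{\balpha}\,\balpha!/\bv!\ne0$ in $\partial^{\bmu}f$, and it survives
$\rho$ because $\ba^\bv\ne0$. So $h\ne0$. Since $\mon(h)\subseteq A-\bmu$,
\eqref{eq:compression} gives $\mon(h)^*\subseteq A^*$.

Shifting by $\ba$ commutes with $\rho$ and with $\partial^{\bmu}$. Therefore
$h(\bx+\ba)=\rho(\partial^{\bmu}g)$, whose exponent vectors lie in $B-\bmu$. By
Lemma~\ref{lem:low}, some $\bu\in A^*$ lies in $B-\bmu$. That is, $\bmu\in B-A^*$.

Every $\bw\in\N^n$ with $\bw\preceq\bv$ satisfies the same hypotheses as $\bv$.
There are $\prod_i(v_i+1)\ge|\bv|+1$ such vectors, and they give distinct elements
$\balpha-\bw$ of $B-A^*$, a set of size at most $st$.
\end{proof}

Taking $\bv$ maximal, and then exchanging $f$ and $g$, recovers the structural
sparsity bound of \cite[Theorem 1.3]{BDDJ26}:
$\prod_{i:a_i\ne0}(\alpha_i+1)\le st$ for all $\balpha\in A\cup B$.

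\section{Main Algorithm and Proof of Correctness}\label{sec:algorithm}

If $f=g=0$, every vector is a shift. If exactly one of them is zero, there is no
shift. From now on both are nonzero, and we set
\begin{equation}\label{eq:V}
  V=\{\bzero,\be_1,\ldots,\be_n\}\ \cup\
    \bigl\{\bv\in(A-B+A^*)\cap\N^n : |\bv|\le\min(d,st)\bigr\}.
\end{equation}

\begin{algorithm}[H]
\caption{Sparse shift equivalence by one linear system}\label{alg:main}
\begin{algorithmic}[1]
\Require Sparse representations of nonzero $f,g\in\K[\bx]$ of degree at most $d$.
\Ensure An element of $S_{f,g}(\K)$, or \textsc{FAIL} if there is none.
\State Compute $A^*$ and the set $V$ of \eqref{eq:V}.
\State Solve the linear system \eqref{eq:system} by Gaussian elimination.
\State If a solution $\by$ is found, return $(y_{\be_1},\ldots,y_{\be_n})$.
       Otherwise return \textsc{FAIL}.
\end{algorithmic}
\end{algorithm}

\subsection{The solutions of the linear system}

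To a vector $\by\in\K^V$ with $y_\bzero=1$ we attach the operator
\[
  Y(\lambda)=\sum_{\bv\in V}y_\bv\,\lambda^{|\bv|}\,\partial^\bv .
\]
It has degree at most $d$ in $\lambda$, and $Y(0)$ is the identity. Its
coefficients do not involve $\bx$, so $Y(\lambda)$ commutes with $Y(\kappa)$ and
with shifts of $\bx$. The system \eqref{eq:system} says that
\begin{equation}\label{eq:operator}
  Y(\lambda+1)f=Y(\lambda)g .
\end{equation}

\begin{lemma}[Every solution gives a shift]\label{lem:sound}
If $\by\in\K^V$ satisfies \eqref{eq:system}, then
$\bb=(y_{\be_1},\ldots,y_{\be_n})$ lies in $S_{f,g}(\K)$.
\end{lemma}

\begin{proof}
Let $\kappa$ be another variable. Using \eqref{eq:operator} twice and commuting the
operators, we get
\[
  Y(\lambda+1)\,Y(\kappa)f=Y(\lambda)\,Y(\kappa)g=Y(\lambda)\,Y(\kappa+1)f .
\]
Starting from $Y(\lambda+k)\,Y(0)f$ and applying this identity $k$ times shows that
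\begin{equation}\label{eq:group}
  Y(\lambda+\kappa)f=Y(\lambda)\,Y(\kappa)f
\end{equation}
holds for $\kappa=k$, for each $k=0,1,\ldots,d$. These are $d+1$ distinct elements
of $\K$, and both sides have degree at most $d$ in $\kappa$. So \eqref{eq:group}
holds identically.

The coefficient of $\kappa$ in $Y(\kappa)$ is $D_\bb$. Comparing the coefficients of
$\kappa$ in \eqref{eq:group} therefore gives
\[
  \frac{\partial}{\partial\lambda}\,Y(\lambda)f=D_\bb\,Y(\lambda)f .
\]
Write $Y(\lambda)f=\sum_{j=0}^dF_j\lambda^j$ with $F_j\in\K[\bx]$. Then $F_0=f$ and
$jF_j=D_\bb F_{j-1}$ for $1\le j\le d$. Hence $F_j=D_\bb^jf/j!$, and
$Y(\lambda)f=f(\bx+\lambda\bb)$ by \eqref{eq:taylor}. Finally,
\eqref{eq:operator} at $\lambda=0$ gives $g=Y(1)f=f(\bx+\bb)$.
\end{proof}

\begin{lemma}[Every shift gives a solution]\label{lem:complete}
If $\ba\in S_{f,g}(\K)$, then $y_\bv=\ba^\bv/\bv!$ satisfies \eqref{eq:system}, and
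$(y_{\be_1},\ldots,y_{\be_n})=\ba$.
\end{lemma}

\begin{proof}
Clearly $y_\bzero=1$ and $y_{\be_i}=a_i$. Suppose $\ba^\bv\partial^\bv f\ne0$. Then
$\bv\preceq\balpha$ for some $\balpha\in A$, so $|\bv|\le d$, and
Lemma~\ref{lem:structural} shows that $\bv\in V$. Thus $Y(\lambda)f$ contains every
nonzero term of the first sum in \eqref{eq:taylor}, that is,
$Y(\lambda)f=f(\bx+\lambda\ba)$. Since $Y(\lambda)$ commutes with the shift by
$\ba$,
\[
  Y(\lambda)g=f(\bx+\ba+\lambda\ba)=Y(\lambda+1)f. \qedhere
\]
\end{proof}

\subsection{Running time and height}

\begin{proposition}\label{prop:size}
The set $V$ has at most $s^2t+n+1$ elements and can be computed in time
$\poly(n,s,t,\log d)$. The system \eqref{eq:system} has $\poly(n,s,t)$ nontrivial
equations and can be written down with $\poly(n,s,t,\log d)$ operations. Over $\Q$,
its entries have height $O(\tau+st\log(2d))$, and writing it down takes
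$\poly(n,s,t,\tau,\log d)$ bit operations.
\end{proposition}

\begin{proof}
Each of the $n$ compression steps groups $s$ vectors into lines and renumbers one
coordinate. Since $|A^*|=s$, we can then list $V$ by running through $s^2t$ triples.
All integers involved have $O(\log(2d))$ bits.

The coefficient of $\lambda^j\bx^{\bmu}$ in \eqref{eq:system} gives the equation
\[
  \sum_{\bv\in V}\frac{(\bmu+\bv)!}{\bmu!}
  \left(\binom{|\bv|}{j}f_{\bmu+\bv}-\delta_{j,|\bv|}\,g_{\bmu+\bv}\right)y_\bv=0,
\]
where $\delta$ is the Kronecker symbol. It is trivial unless $j\le st$ and
$\bmu\in(A\cup B)-V$, which leaves at most $(st+1)(s+t)|V|$ equations. The entry of
$y_\bv$ is zero unless $\bmu+\bv\in A\cup B$. In that case $(\bmu+\bv)!/\bmu!$ is a
product of $|\bv|\le st$ positive integers, each at most $d$. The binomial
coefficient is at most $2^{st}$ and can be read from Pascal's triangle. The bounds
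on cost and height follow.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:linear} and~\ref{thm:main}]
The set $V$ and the system \eqref{eq:system} do not change when $\K$ is replaced by
an extension $\Lf$. So Lemmas~\ref{lem:sound} and~\ref{lem:complete}, applied over
$\Lf$, and Proposition~\ref{prop:size} prove Theorem~\ref{thm:linear}. In
particular, Algorithm~\ref{alg:main} is correct. Its arithmetic cost, its bit cost,
and the height of its output are bounded as claimed by Proposition~\ref{prop:size}
and Fact~\ref{fact:gauss}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:more}]
A rational linear system that is solvable over an extension of $\Q$ is solvable over
$\Q$. Part~1 thus follows from Theorems~\ref{thm:linear} and~\ref{thm:main}. The
identity in part~2 means $\ba-\bb\in S_{f,g}(\Q)$. To test it, add the equations
$y_{\be_i}=a_i-b_i$ to \eqref{eq:system} and check solvability.
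\end{proof}

\section{Conclusion and Open Problems}

Sparse SET reduces to one explicit linear system of polynomial size. That every
solution yields a shift follows from commutativity and does not depend on sparsity.
Sparsity is used only to choose the unknowns and to keep the system small. It would
be interesting to know other classes of polynomials for which a small set $V$ can be
found.

The case of small characteristic, raised in~\cite{BDDJ26}, is not addressed here,
and Theorem~\ref{thm:linear} cannot extend to it as stated. In characteristic $p$,
the shifts of $x^p-x$ to itself form the prime field $\mathbb F_p$. Over a larger
field this set is not an affine subspace, so it is not a projection of the solution
set of a linear system.

\begin{thebibliography}{BDDJ26}

\bibitem[AFGS17]{AFGS17}
M.~Agrawal, M.~Forbes, S.~Ghosh, and N.~Saxena.
Small hitting-sets for tiny arithmetic circuits or: How to turn bad designs into
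good. arXiv:1702.07180, 2017.

\bibitem[BDDJ26]{BDDJ26}
M.~Bl\"aser, P.~Dutta, S.~Dutta, and G.~Jindal.
Deterministic shift equivalence testing for sparse polynomials.
arXiv:2610.27168, 2026.

\bibitem[CDF22]{CDF22}
S.~Chen, L.~Du, and H.~Fang.
Symbolic summation of multivariate rational functions. arXiv:2204.06968, 2022.

\bibitem[DOS14]{DOS14}
Z.~Dvir, R.~Oliveira, and A.~Shpilka.
Testing equivalence of polynomials under shifts. In \emph{ICALP}, 2014.
arXiv:1401.3714.

\bibitem[Edm67]{Edm67}
J.~Edmonds. Systems of distinct representatives and linear algebra.
\emph{J. Res. Nat. Bur. Standards}, 71B:241--245, 1967.

\bibitem[FGS18]{FGS18}
M.~A. Forbes, S.~Ghosh, and N.~Saxena.
Towards blackbox identity testing of log-variate circuits.
In \emph{ICALP}, LIPIcs 107, 54:1--54:16, 2018.

\bibitem[For15]{For15}
M.~A. Forbes. Deterministic divisibility testing via shifted partial derivatives.
In \emph{FOCS}, 2015.

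\bibitem[GKST15]{GKST15}
R.~Gurjar, A.~Korwar, N.~Saxena, and T.~Thierauf.
Deterministic identity testing for sum of read-once oblivious arithmetic branching
programs. In \emph{CCC}, 2015.

\bibitem[Gri97]{Gri97}
D.~Grigoriev. Testing shift-equivalence of polynomials by deterministic,
probabilistic and quantum machines.
\emph{Theoret. Comput. Sci.}, 180:217--228, 1997.

\bibitem[Haj53]{Haj53}
G.~Haj\'os. Solution to problem 41 (in Hungarian).
\emph{Mat. Lapok}, 4:40--41, 1953.

\bibitem[M\'es19]{Mes19}
T.~M\'esz\'aros. Standard monomials and extremal point sets.
arXiv:1908.03045, 2019.

\bibitem[Sch86]{Sch86}
A.~Schrijver. \emph{Theory of Linear and Integer Programming}. Wiley, 1986.

\end{thebibliography}

\end{document}
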